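# Vinberg's conjectures on essential signatures for orthogonal Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** In types $B_n$ and $D_n$ we construct a numeration of the positive roots and a monomial order for which the semigroup of essential signatures is saturated and is generated by the signatures of fundamental highest weight. We give its defining inequalities. We also prove that, for large $n$, no homogeneous order has this generation property. Thus Vinberg's first conjecture, as stated by Gornitskii, holds in all classical types, while its original homogeneous form is false.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra. Fix a numeration $\alpha_1,\dots,\alpha_N$ of the positive roots, root vectors $f_\alpha$ of weight $-\alpha$, and a monomial order $<$ on $\mathbb Z_{\ge0}^N$. Write $f^p=f_{\alpha_1}^{p_1}\cdots f_{\alpha_N}^{p_N}$, and let $v_\lambda\in V(\lambda)$ be a highest weight vector. An exponent vector $p$ is *essential* for $\lambda$ if
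$$f^pv_\lambda\notin\operatorname{span}\{f^qv_\lambda: q<p\}.$$
The set $\mathrm{Es}(\lambda)$ of essential vectors indexes a PBW-type basis of $V(\lambda)$. The *essential signatures* $(\lambda;p)$, $p\in \mathrm{Es}(\lambda)$, form a semigroup $\Sigma$.

Vinberg's first two conjectures, as stated in [G3], ask for a numeration and an order such that:

* **(V1)** $\Sigma$ is generated by the signatures of fundamental highest weight.
* **(V2)** $\Sigma$ is saturated.

Vinberg originally required the order to be *homogeneous*, meaning that it compares total degrees first.

### Previous results

Both conjectures hold, with homogeneous orders, in types $A_n$ and $C_n$ [FFL1, FFL2], $G_2$ [G1], $B_3$ [BK] and $D_4$ [G2].

For orthogonal algebras of arbitrary rank, Gornitskii [G3] found a non-homogeneous order for which $\Sigma$ is saturated and generated in the highest weights
$$\omega_1,\dots,\omega_n,\ 2\omega_n\quad(B_n),\qquad \omega_1,\dots,\omega_n,\ 2\omega_{n-1},\ 2\omega_n,\ \omega_{n-1}+\omega_n\quad(D_n).$$
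Makhlin [M1, M2] constructed other PBW-type bases in type $B$. The semigroup of [M1], recently identified with a Demazure string semigroup by Fourier [Fo], also has $2\omega_n$ in its list of generating weights. To my knowledge, (V1) was open for $B_n$ with $n\ge4$ and for $D_n$ with $n\ge5$, both with and without homogeneity.

### New results

**Theorem A.** *Let $\mathfrak g$ be of type $B_n$ $(n\ge2)$ or $D_n$ $(n\ge3)$. For the numeration and order of Section 2,*
$$\mathrm{Es}(\lambda+\mu)=\mathrm{Es}(\lambda)+\mathrm{Es}(\mu)$$
*for all dominant $\lambda,\mu$. Moreover, $\mathrm{Es}(\lambda)$ is the set of integer solutions of the inequalities (I1)–(I4) below. In particular, (V1) and (V2) hold.*

This removes all the non-fundamental generators from the main theorem of [G3]. Our order, like Gornitskii's, is not homogeneous. The second theorem shows that this is unavoidable.

**Theorem B.** *There is $n_0$ such that, in types $B_n$ and $D_n$ with $n\ge n_0$, (V1) fails for every numeration and every homogeneous monomial order.*

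The number $n_0$ comes from Ramsey's theorem, and we do not estimate it. Types $E$ and $F$ are not treated.

### Methods and credit

Theorem A uses the valuation that Fujita and Naito [FN] attach to Nakashima's polyhedral realization of crystals [Na]. That valuation concerns words in the simple root vectors rather than PBW monomials. Inequalities and Minkowski decompositions for such realizations were found by Hoshino [Ho] and Fujita [Fu]. We prove the version we need with lattice paths, by an argument close to those for product monomial crystals [KTWWY]. The new point is that, on a suitable *translate* of the big cell, this valuation is monomial in PBW coordinates.

Theorem B uses the link between joins of varieties and colourings [SS, Su]. One of its two degree counts was suggested by the non-reduced diagonal degeneration of the matrix Schubert variety of $214365$; see [HPW, KW].

## 2. The numeration, the order and the inequalities

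We treat both types together, with the following notation.

| type | $m$ | set of signs $\Theta$ | $\kappa$ |
|---|---|---|---|
| $B_n$ | $n$ | $\{0\}$ | $2$ |
| $D_n$ | $n-1$ | $\{+1,-1\}$ | $1$ |

The positive roots are $\varepsilon_i\pm\varepsilon_j$ $(1\le i<j\le m)$ and
$$\beta_l^\eta=\varepsilon_l+\eta(-1)^{m-l}\varepsilon_n\qquad(1\le l\le m,\ \eta\in\Theta).$$
Put $\varpi_k=\varepsilon_1+\dots+\varepsilon_k$ for $k\le m$, and $\sigma^\eta=\frac12(\varpi_m+\eta\varepsilon_n)$. The fundamental weights are $\varpi_1,\dots,\varpi_{m-1}$ and the $\sigma^\eta$. We have $V(\varpi_k)=\bigwedge^kV$ for $k\le m$, where $V$ is the vector representation, and $\dim V(\sigma^\eta)=2^m$.

**Numeration.** From left to right, list:

1. the roots $\varepsilon_j-\varepsilon_l$ $(j<l\le m)$, by decreasing $l$, with exponents $p_{lj}$;
2. the roots $\varepsilon_l+\varepsilon_j$ $(l<j\le m)$, with exponents $p_{lj}$;
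3. the roots $\beta_l^\eta$, by increasing $l$, with exponents $s_l^\eta$.

Ties are broken arbitrarily. We write $p$ for the whole exponent vector.

**Order.** Define the linear forms
$$b_l^\eta=s_l^\eta+\kappa\sum_{j>l}p_{lj},\qquad p_{ll}=\sum_\eta b_l^\eta-\sum_{j\ne l}p_{lj},\qquad b_{lj}=\sum_{i>j}p_{li}.$$
Put
$$L(p)=(L_m,\dots,L_1),\qquad L_l=\big((b_l^\eta)_{\eta\in\Theta},\,b_{l1},\dots,b_{l,m-1}\big).$$
The map $L$ is an automorphism of $\mathbb Z^N$, because $b_{l0}=\sum_\eta b_l^\eta$, $b_{lm}=0$ and $p_{lj}=b_{l,j-1}-b_{lj}$.

Let $\operatorname{ht}(p)$ be the height of $\sum p_i\alpha_i$. Declare $p<p'$ if $\operatorname{ht}(p)<\operatorname{ht}(p')$, or if the heights agree and $L(p)$ is lexicographically **greater** than $L(p')$. This is a monomial order.

**Inequalities.** For $\lambda=\sum_{k<m}c_k\varpi_k+\sum_\eta d^\eta\sigma^\eta$ and $1\le l,j\le m$, put
$$C_l=c_1+\dots+c_{l-1},\qquad c_m=C_m+\sum_\eta d^\eta,\qquad q_{lj}=p_{lj}+\delta_{lj}C_l,\qquad q_{m+1,j}=0.$$
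The inequalities, for all $l,j,\eta$, are
$$q_{lj}\ge0,\qquad s_l^\eta\ge0,\tag{I1}$$
$$\sum_{i\ge j}q_{li}-\sum_{i>j}q_{l+1,i}\le c_l,\tag{I2}$$
$$b_l^\eta-b_{l+1}^\eta\le\kappa c_l\quad(l<m),\qquad b_m^\eta\le d^\eta,\tag{I3}$$
$$b_l^\eta+\kappa C_l\le\kappa\sum_{i=1}^l q_{\,l+j_i-i,\;j_i}\qquad(1\le j_1<\dots<j_l\le m).\tag{I4}$$
They are homogeneous and linear in $(\lambda,p)$, so this description of $\mathrm{Es}(\lambda)$ implies (V2).

*Example.* In type $B_2$, write $x=p_{21}$, $z=p_{12}$ and $\lambda=c\,\omega_1+d\,\omega_2$. The system reduces to nonnegativity and
$$s_2\le d,\quad z\le c,\quad x+2z+s_1\le 2c+s_2,\quad 2x+2z+s_1\le2c+2s_2.$$
For $(c,d)=(1,0),(0,1),(1,1)$ it has $5,4,16$ integer solutions.

## 3. A valuation and a path model

### 3.1. The valuation

Index the coordinates of $L(p)$ by *positions*. For $l=m,\dots,1$ in turn, these are $[l,\eta]$ $(\eta\in\Theta)$ followed by $(l,1),\dots,(l,m-1)$. We identify the positions with $1,\dots,N$ in this order, and label them by the roots
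$$\gamma_{[l,\eta]}=\varepsilon_1+\eta(-1)^{m-l}\varepsilon_n,\qquad \gamma_{(l,j)}=\varepsilon_{j+1}-\varepsilon_j.$$

Let $w$ be the Weyl group element that reverses $\varepsilon_1,\dots,\varepsilon_m$. The labels are the simple roots of the positive system $w\Delta_+$. Each block of labels spells the same Coxeter element, which acts on $\varepsilon_1,\dots,\varepsilon_m$ as a negative $m$-cycle. Its $m$-th power negates these vectors, so it is the longest element. Hence $\gamma_1,\dots,\gamma_N$ is a reduced word for the longest element.

Let $G$ be the simply connected group and $\dot w\in G$ a representative of $w$. The vector $\dot wv_\lambda$ is highest for $w\Delta_+$. Put
$$y(t)=\exp(t_Nf_{\gamma_N})\cdots\exp(t_1f_{\gamma_1}),\qquad \varphi_\xi(t)=\langle\xi,y(t)\dot wv_\lambda\rangle\quad(\xi\in V(\lambda)^*).$$
Let $\nu$ assign to a nonzero polynomial its lexicographically greatest exponent, with $t_1>\dots>t_N$. Extend $\nu$ to $\mathbb C(t)^\times$ by $\nu(g/h)=\nu(g)-\nu(h)$. Set
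$$\Gamma(\lambda)=\{\nu(\varphi_\xi):\xi\ne0\}.$$
Multiplying matrix coefficients gives $\Gamma(\lambda)+\Gamma(\mu)\subseteq\Gamma(\lambda+\mu)$.

We use the following published result.

**Theorem (Fujita–Naito [FN], with Nakashima [Na]).** *The set $\Gamma(\lambda)$ is the polyhedral realization of the crystal of $V(\lambda)$, with highest element $0$. When the lowering operator of a simple root $\gamma$ does not kill $x$, it adds $1$ at the first position $\rho$ of label $\gamma$ that maximizes*
$$\varsigma_\rho(x)=x_\rho+\sum_{\tau>\rho}\langle\gamma_\tau,\gamma^\vee\rangle x_\tau,$$
*and this maximum exceeds $\langle\sum_\tau x_\tau\gamma_\tau-w\lambda,\gamma^\vee\rangle$.*

Let $Y_\rho=\varsigma_\rho-\varsigma_{\rho^-}$, where $\rho^-$ is the preceding position with the same label. If there is no such position, subtract the last expression in the theorem instead. The theorem gives $|\Gamma(\lambda)|=\dim V(\lambda)$, and also:

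$(*)$ *Every nonzero element of $\Gamma(\lambda)$ has the form $x+\mathbf e_\rho$, with $x\in\Gamma(\lambda)$ and $Y_\rho(x)>0$.*

Here $\mathbf e_\rho$ is a unit vector. For our word,
$$\begin{aligned}
Y_{(l,j)}(x)&=x_{l,j-1}-x_{lj}-x_{l+1,j}+x_{l+1,j+1}+\delta_{lm}c_{m-j},\\
Y_{[l,\eta]}(x)&=\kappa x_{l+1,1}-x_l^\eta-x_{l+1}^{-\eta}+\delta_{lm}d^\eta,
\end{aligned}\tag{1}$$
where $x_{l0}=\sum_\eta x_l^\eta$ and $x_{lm}=x_{m+1,j}=x_{m+1}^\eta=0$.

### 3.2. Paths

A *path* is a sequence $r_m,r_{m-1},\dots,r_0$ in $\{0,\dots,m\}$, with $r_{j-1}\in\{r_j,r_j-1\}$, together with a sign $\eta\in\Theta$. It starts in row $r_m$, visits the vertices $(r_j,j)$, and ends in row $r_0$. Step $j$ goes from $(r_j,j)$ to $(r_{j-1},j-1)$. It is *level* if $r_{j-1}=r_j$, and a *jump* otherwise. The weight of the path is
$$\tfrac12\sum_{j\text{ level}}\varepsilon_j-\tfrac12\sum_{j\text{ jump}}\varepsilon_j+\tfrac12\eta(-1)^{m-r_0}\varepsilon_n.$$

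A *$k$-pair* consists of a *main* path starting in row $m$ and a *side* path starting in row $k$. They must have opposite signs (both $0$ in type $B$) and a common vertex.

A *$\lambda$-system* consists of $c_k$ $k$-pairs for each $k<m$, and $d^\eta$ single paths of sign $\eta$ starting in row $m$. Single paths also count as main paths. Note that a $\varpi_m$-system is an $m$-pair. The weight of a system is the sum of the weights of its paths.

For a system $F$, define
$$a_{lj}=\#\{\text{paths with }r_j<l\},\qquad a_l^\eta=\#\{\text{paths of sign }\eta\text{ with }r_0<l\}.$$
The entries indexed by positions form a vector $a(F)\in\mathbb Z^N$. We have $a_{l0}=\sum_\eta a_l^\eta$, and the boundary values $a_{lm}$, $a_{m+1,j}$, $a_{m+1}^\eta$ depend only on $\lambda$.

Exactly $a_{l,j-1}-a_{lj}$ paths jump from the vertex $(l,j)$, and exactly $a_{l+1}^\eta-a_l^\eta$ paths of sign $\eta$ end in row $l$. Thus $\lambda$ and $a(F)$ determine the weight of $F$.

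Let $S(\lambda)$ be the set of all $a(F)$. By definition,
$$S(\lambda+\mu)=S(\lambda)+S(\mu).\tag{2}$$

In the *top system*, all steps are level except that the main path of each $k$-pair jumps at its last $m-k$ steps. Its weight is $w\lambda$, and its vector $a^{\rm top}(\lambda)$ is additive in $\lambda$.

**Proposition 1.** *We have $\Gamma(\lambda)=S(\lambda)-a^{\rm top}(\lambda)$. If $x=a(F)-a^{\rm top}(\lambda)$, then $F$ has weight $w\lambda-\sum x_\rho\gamma_\rho$.*

*Proof.* For a path $P$, put
$$\begin{aligned}
\chi_{(l,j)}(P)&=\mathbf 1(P\text{ leaves }(l,j)\text{ by a jump})-\mathbf 1(P\text{ enters }(l,j)\text{ by a jump}),\\
\chi_{[l,\eta]}(P)&=\mathbf 1(\text{sign }\eta,\ r_1=r_0=l)-\mathbf 1(\text{sign }{-\eta},\ r_1=l+1,\ r_0=l).
\end{aligned}$$
The sums of these quantities over a system are, respectively,
$$a_{l,j-1}-a_{lj}-a_{l+1,j}+a_{l+1,j+1}\quad\text{and}\quad \kappa a_{l+1,1}-a_l^\eta-a_{l+1}^{-\eta}.$$
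For the top system they equal $\delta_{lm}c_{m-j}$ and $\delta_{lm}d^\eta$. By (1),
$$Y_\rho\big(a(F)-a^{\rm top}(\lambda)\big)=\sum_{P\in F}\chi_\rho(P).$$

Suppose this sum is positive. Then some single path or pair of $F$ contributes positively, and it contains a path $P$ with $\chi_\rho(P)=1$. We modify $P$ as follows.

* If $\rho=(l,j)$, then $(r_{j+1},r_j,r_{j-1})=(l,l,l-1)$. Replace $r_j$ by $l-1$.
* If $\rho=[l,\eta]$, then $r_1=r_0=l$. Replace $r_0$ by $l-1$.

This adds $\mathbf e_\rho$ to $a(F)$ and subtracts $\gamma_\rho$ from the weight.

The result is again a system. Indeed, suppose $P$ has a partner $P'$ that meets it only at the vertex just removed. Then $P'$ enters that vertex by a jump and, in the first case, leaves it by a level step. So $\chi_\rho(P')=-1$ and the pair contributes zero, contrary to its choice.

By $(*)$ and induction, $\Gamma(\lambda)\subseteq S(\lambda)-a^{\rm top}(\lambda)$, and the weight formula holds on $\Gamma(\lambda)$.

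Next we prove equality for fundamental weights by counting. Clearly $|S(\sigma^\eta)|\le2^m$.

For a $k$-pair, replace the two paths by their pointwise maximum and minimum, keeping the signs attached to the endpoints. This preserves $a$. The difference of the new paths is a nonnegative walk that starts at $m-k$ and touches $0$.

Among all pairs of step sequences, the number with final difference $-s$ is $B_s=\binom{2m}{k-s}$. By the reflection principle, $B_s-B_{s+2}$ of the walks are nonnegative, touch $0$, and end at a given $s\ge0$. In type $B$ this gives
$$|S(\varpi_k)|\le B_0+B_1=\binom{2m+1}k.$$
In type $D$ the signs can be attached in two ways when $s>0$, so
$$|S(\varpi_k)|\le(B_0-B_2)+2(B_1+B_2)=\binom{2m+2}k.$$
Each bound is the dimension of the corresponding module. So equality holds for fundamental weights. The general case follows from (2) and $\Gamma(\lambda)+\Gamma(\mu)\subseteq\Gamma(\lambda+\mu)$. ∎

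## 4. The valuation is monomial in PBW coordinates

In the *base system*, all steps are level except that the main path of each $k$-pair jumps at steps $m,\dots,k+1$. Its weight is $\lambda$. Its vector $a^0(\lambda)$ is additive in $\lambda$, with entries
$$a_l^\eta=\kappa C_l,\qquad a_{lj}=C_l\,(1+\mathbf 1(j<l)).$$
Consequently, the equation $a(F)-a^0(\lambda)=L(p)$ is equivalent to
$$\#\{\text{jumps of }F\text{ from }(l,j)\}=q_{lj},\qquad a_l^\eta=b_l^\eta+\kappa C_l\qquad\text{for all }l,j,\eta.\tag{3}$$

Let $B$ be the Borel subgroup of $\Delta_+$ and $U^-$ the opposite unipotent subgroup. Write $u\in U^-$ as $\prod\exp(z_\alpha f_\alpha)$, in our numeration. Denote these coordinates by $z_{lj}$ $(l\ne j)$ and $z_l^\eta$, matching the exponents. Then
$$\psi_\xi(u):=\langle\xi,uv_\lambda\rangle=\sum_p\frac{z^p}{p!}\langle\xi,f^pv_\lambda\rangle.$$
Hence $\mathrm{Es}(\lambda)$ is the set of least exponents of the nonzero $\psi_\xi$. This observation is due to Vinberg; see [G3, §2].

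The map $t\mapsto y(t)\dot wB\in G/B$ is dominant. Writing $y(t)\dot w\in u(t)B$ therefore embeds $\mathbb C[U^-]$ in $\mathbb C(t)$, and $\nu$ is defined on $\mathbb C[U^-]\setminus\{0\}$. Under this embedding $\psi_\xi=\varphi_\xi/\varphi_{\xi_0}$, where $\xi_0$ extracts the coefficient of $v_\lambda$.

If $\xi$ is supported on the weight space of weight $\mu$, then every exponent $x$ of $\varphi_\xi$ satisfies $w\lambda-\sum x_\rho\gamma_\rho=\mu$. If that weight space is one-dimensional, only one element of $\Gamma(\lambda)$ satisfies this equation. Proposition 1 now gives $\nu(\varphi_{\xi_0})=a^0(\lambda)-a^{\rm top}(\lambda)$, and so
$$\{\nu(\psi_\xi):\xi\neq0\}=S(\lambda)-a^0(\lambda).\tag{4}$$
For the same reason:

$(**)$ *If $\xi$ extracts a weight $\mu$ of multiplicity one, then $\nu(\psi_\xi)=a(F)-a^0(\lambda)$ for any $\lambda$-system $F$ of weight $\mu$.*

**Proposition 2.** *We have $\nu(z^p)=L(p)$ for all $p$.*

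*Proof.* Give $V$ the weight basis $e_1,\dots,e_n,(e_0),e_{-n},\dots,e_{-1}$, with $(e_a,e_b)=\delta_{a,-b}$. Let $h(l,\eta)$ be the index of the basis vector of weight $\varepsilon_l-\beta_l^\eta$. We may take
$$f_{\varepsilon_j-\varepsilon_l}=E_{lj}-E_{-j,-l}\ \ (j<l),\qquad f_{\varepsilon_l+\varepsilon_j}=E_{-j,l}-E_{-l,j}\ \ (l<j),$$
$$f_{\beta_l^\eta}=E_{h(l,\eta),l}-E_{-l,-h(l,\eta)}.$$

Factor $u=u_1u_2u_3$ according to the three groups of roots. The upper left $m\times m$ block of $u^{-1}$ is the product of the matrices $1-z_{lj}E_{lj}$ $(j<l)$ in order of increasing $l$. All cross terms vanish, so this block is $1-\sum_{j<l}z_{lj}E_{lj}$. Since $u_1$ preserves the form,
$$u_1e_{-k}=e_{-k}-\sum_{j<k}z_{kj}e_{-j}.$$

The factors of $u_3$ with index greater than $l$ act first and fix $e_l$. Hence, modulo $\langle e_{-1},\dots,e_{-l}\rangle$,
$$u_2u_3e_l\equiv e_l+\sum_\eta z_l^\eta e_{h(l,\eta)}+\sum_{j>l}z_{lj}e_{-j}.$$
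It follows that
$$\begin{aligned}
(u^{-1})_{lj}&=-z_{lj}&&(j<l),\\
u_{h(l,\eta),l}&=z_l^\eta,\\
u_{-j,l}&=z_{lj}-\sum_{j<k\le m}z_{lk}z_{kj}&&(j>l).
\end{aligned}\tag{5}$$

Because $u$ is lower unitriangular, each left-hand side is, up to sign, a coordinate of $u(e_1\wedge\dots\wedge e_k)$. The table gives $k$, the weight of this coordinate, and a modification of the base $k$-pair that has this weight.

| function | $k$ | weight | modification of the base pair |
|---|---|---|---|
| $(u^{-1})_{lj}$ | $l-1$ | $\varpi_{l-1}-\varepsilon_j+\varepsilon_l$ | the main path jumps at step $j$ instead of step $l$ |
| $u_{h(l,\eta),l}$ | $l$ | $\varpi_l-\beta_l^\eta$ | one path of sign $\eta$ also jumps at step $l$ |
| $u_{-j,l}$ | $l$ | $\varpi_l-\varepsilon_l-\varepsilon_j$ | the side path jumps at step $j$, and the main path also jumps at step $l$ |

All three weights have multiplicity one in $\bigwedge^kV$. The modified paths still meet: at their endpoint in the first and third cases, and at $(l,l)$ in the second.

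By (3), the corresponding vector $p$ is the unit vector with $p_{lj}=1$, $s_l^\eta=1$ and $p_{lj}=1$, respectively. In the third case, note that $b_l^\eta=\kappa$, so $s_l^\eta=0$.

Now $(**)$ proves the proposition for the variables $z_{lj}$ with $j<l$ and for the $z_l^\eta$. For $j>l$ it gives $\nu(u_{-j,l})=L(\mathbf e_{lj})$, where $\mathbf e_{lj}$ is the unit vector with $p_{lj}=1$.

Let $l<j<k$. The first block in which $L(\mathbf e_{lj})$ and $L(\mathbf e_{lk}+\mathbf e_{kj})$ differ is $L_k$. This block is zero for the former. For the latter, its first nonzero entry is $b_{kj}=-1$. Thus
$$L(\mathbf e_{lk}+\mathbf e_{kj})<_{\rm lex}L(\mathbf e_{lj}).$$
Descending induction on $j$ in the last formula of (5) now gives $\nu(z_{lj})=L(\mathbf e_{lj})$. ∎

Since $L$ is injective, $\nu(\psi)$ is the greatest value of $L$ on the exponents of a polynomial $\psi(z)$. The space of the $\psi_\xi$ is graded by height, so comparing heights first does not change its set of least exponents. Therefore (4) becomes
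$$L(\mathrm{Es}(\lambda))=S(\lambda)-a^0(\lambda).\tag{6}$$
Together with (2), this proves $\mathrm{Es}(\lambda+\mu)=\mathrm{Es}(\lambda)+\mathrm{Es}(\mu)$.

## 5. The inequalities

Consider any family of paths in which $c_l$ paths start in row $l$ and $q_{lj}$ paths jump from $(l,j)$, for $1\le l,j\le m$. Call the paths from row $m$ main and the others side paths.

Let $M(l,j)$ count the main paths with $r_j<l$. Then $M(m+1,j)=c_m$, and for $l\le m$ we have $M(l,m)=0$ and
$$M(l,j-1)\le\min\{M(l,j)+q_{lj},\ M(l+1,j)\}.\tag{7}$$
Equality holds in (7) if the jumps at each vertex are given to main paths as far as possible. Call such a family *greedy*.

Let $Q_l$ be the minimum of $\sum_{i=1}^lq_{l+j_i-i,j_i}$ over $j_1<\dots<j_l$. Iterate (7) starting from $M(l,0)$, choosing the first term exactly at the steps $j_1,\dots,j_l$. This gives
$$M(l,0)\le Q_l.\tag{8}$$
For a greedy family, choose instead a term attaining the minimum at each step. Either row $m+1$ is reached, or the first term is chosen at least $l$ times. Hence
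$$M(l,0)\ge\min(c_m,Q_l)\qquad\text{for a greedy family}.\tag{9}$$

Let $M_l^\eta$ count the main paths of sign $\eta$ that end in rows $<l$. We want to give each side path its own main partner, of opposite sign and with no larger $r_0$. Matching in order of increasing $r_0$ shows that this is possible exactly when $M_l^{-\eta}\ge a_l^\eta-M_l^\eta$ for all $l\le m$ and all $\eta$. In both types $M_l^\eta+M_l^{-\eta}=\kappa M(l,0)$, so the condition is
$$\kappa M(l,0)\ge a_l^\eta\qquad(l\le m,\ \eta\in\Theta).\tag{10}$$

**Necessity.** Let $p\in\mathrm{Es}(\lambda)$. By (6), there is a system satisfying (3).

Condition (I1) is clear. Condition (I2) says that the number of level steps from $(l,j)$ is nonnegative. Condition (I3) says that $a_l^\eta\le a_{l+1}^\eta$, where $a_{m+1}^\eta=\kappa C_m+d^\eta$.

In each pair we may exchange the tails, together with the signs, after a common vertex. So we may assume that the main path has no larger $r_0$ than the side path. Then (10) holds, and (8) gives (I4).

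**Sufficiency.** Let $p$ be an integer solution of (I1)–(I4). By (I1) and (I2), we can build a greedy family with $q_{lj}$ jumps from each vertex $(l,j)$, one step at a time. The number of its paths ending in rows $<l$ is
$$C_l+\sum_jq_{lj}=\sum_\eta(b_l^\eta+\kappa C_l).$$
By (I3) and $b_1^\eta\ge0$, we can assign signs so that (3) holds and $a_{m+1}^\eta=\kappa C_m+d^\eta$.

We have $a_l^\eta\le a_{m+1}^\eta\le\kappa c_m$, and (I4) says that $a_l^\eta\le\kappa Q_l$. So (9) implies (10), and the side paths can be given partners.

Each main partner starts in a larger row than its side path and ends in a row that is not larger. The difference of the rows changes by at most one per step, so the two paths meet. Exactly $d^\eta$ paths of sign $\eta$ remain single. We have built a $\lambda$-system, so $p\in\mathrm{Es}(\lambda)$ by (6).

This completes the proof of Theorem A. ∎

## 6. Homogeneous orders

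We translate essentiality into a statement about functions on symmetric matrices. Ramsey's theorem then leaves three kinds of order, and we rule out each.

### 6.1. Matchings

Fix any numeration and any homogeneous order. Let $I=\{1,\dots,n-2\}$ and $\sigma=\frac12(\varepsilon_1+\dots+\varepsilon_n)$. The weights $\sigma$ and $\varpi_k$ $(k\in I)$ are fundamental in both types.

A *matching* $\pi$ is a set of disjoint edges $ij$, with $i<j$ in $I$. Its *support* is the set of its vertices. We regard $\pi$ as the exponent vector with entry $1$ at each root $\varepsilon_i+\varepsilon_j$, $ij\in\pi$. These root vectors commute, so the numeration plays no role in $f^\pi$.

For a symmetric $I\times I$ matrix $Z$, put $Z_\pi=\prod_{ij\in\pi}Z_{ij}$. With $u,v\in\mathbb C^I$, define
$$\mathcal Y(\sigma)=\{uu^T\},\qquad \mathcal Y(\varpi_k)=\{uv^T+vu^T:\ u_i=0\text{ for }i>k\}.$$
If $\lambda=\lambda_1+\dots+\lambda_d$ is a sum of these fundamental weights, put $\mathcal Y(\lambda)=\mathcal Y(\lambda_1)+\dots+\mathcal Y(\lambda_d)$.

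**Lemma 3.** *A matching $\pi$ is essential for $\lambda$ if and only if the function $Z_\pi$ on $\mathcal Y(\lambda)$ is not a linear combination of the $Z_\tau$ with $\tau<\pi$ a matching of the same support. In particular, the essential matchings of a given support index a basis of the span of all $Z_\pi$ with that support.*

*Proof.* Let $\pi$ have support $K$, with $|K|=2r$. A positive root has coordinate sum at most $2$, with equality only for the roots $\varepsilon_i+\varepsilon_j$. Hence every exponent vector of degree at most $r$ and of the same weight as $\pi$ is a matching with support $K$.

Let $\operatorname{sgn}\pi$ be the sign of $\pi$ in the Pfaffian. By homogeneity, it suffices to show that the vectors $\operatorname{sgn}(\pi)f^\pi v_\lambda$ and the functions $Z_\pi$, for $\pi$ of support $K$, satisfy the same linear relations.

For $\lambda=\sigma$, the operator $f_{\varepsilon_i+\varepsilon_j}$ is, up to a common scalar, multiplication by $\theta_i\theta_j$ in an exterior algebra, and $v_\sigma=1$. All the signed vectors are therefore equal and nonzero. The same is true of the functions $Z_\pi=\prod_{i\in K}u_i$.

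For $\lambda=\varpi_k$, the operator is $-(\partial_i\theta_j+\theta_i\partial_j)$, where $\partial_i=\partial/\partial e_i$ and $\theta_i=e_{-i}\wedge(\cdot)$ all anticommute. Thus
$$\operatorname{sgn}(\pi)f^\pi v_\lambda=\sum_C\mathbf v_C,\qquad Z_\pi=\sum_Cu_Cv_{K\setminus C}.\tag{11}$$
Here $C$ runs over the subsets of $K\cap\{1,\dots,k\}$ that contain exactly one end of each edge of $\pi$, and $u_C=\prod_{i\in C}u_i$. The $\mathbf v_C$ are distinct basis vectors of $\bigwedge^kV$, with signs independent of $\pi$. So the linear relations agree.

In general, embed $V(\lambda)$ in $\bigotimes V(\lambda_c)$ and substitute $Z=\sum Z^c$ with $Z^c\in\mathcal Y(\lambda_c)$. Both sides expand as sums over decompositions $\pi=\pi_1\sqcup\dots\sqcup\pi_d$. Different tuples of supports $(K_1,\dots,K_d)$ lie in different multiweights on one side, and in different multidegrees on the other. The ratio $\operatorname{sgn}\pi/\prod\operatorname{sgn}\pi_c$ depends only on this tuple. The claim now follows from the fundamental cases. ∎

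### 6.2. Two degree counts

Let $X_1$ be the cone of symmetric $6\times6$ matrices of rank at most $3$. By the Harris–Tu formula [HT], it has dimension $15$ and degree
$$\frac{\binom63\binom72\binom81}{\binom10\binom31\binom52}=112.$$
View its $21$ coordinates as edges and loops on the vertices of a convex hexagon. Call a set of coordinates *admissible* if it is a union of three families, in each of which any two members cross or share a vertex.

Let $X_2$ be the cone of $5\times5$ matrices whose leading principal minors of sizes $1,3,5$ vanish. By Fulton's theorem on matrix Schubert varieties [Ful], these three minors generate a prime ideal, and the matrices
$$g\,(E_{12}+E_{21}+E_{34}+E_{43})\,g'\qquad(g\text{ lower triangular},\ g'\text{ upper triangular})\tag{12}$$
are dense in $X_2$. It is a complete intersection of dimension $22$ and degree $15$.

Call a set of cells of a $5\times5$ matrix *admissible* if it can be coloured with $\mathsf r_2,\mathsf r_4,\mathsf c_2,\mathsf c_4$ so that:

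* $\mathsf r_s$ is used only in rows $\ge s$, and $\mathsf c_s$ only in columns $\ge s$;
* cells $ij$ and $i'j'$ with $i<i'$ and $j<j'$ have different colours.

**Lemma 4.** *For all large $r$ and for $i=1,2$, the monomials of degree $r$ whose set of variables is admissible do not span $\mathbb C[X_i]_r$.*

*Proof.* Compare the leading terms of the two counting polynomials. It suffices to show that admissible sets have size at most $\dim X_i$, and that fewer than $\deg X_i$ of them attain this size.

*The cone $X_1$.* Suppose an admissible set has $\ell$ loops. A family containing a loop has all its members through that vertex. So $\ell\le3$, and the edges avoiding the loop vertices are covered by $3-\ell$ families.

Two families cannot cover all five sides of a pentagon. One family contains at most one side from each pair of opposite sides of a quadrilateral. We obtain these upper bounds:

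| $\ell$ | members touching loop vertices | other members | sets of size $15$ |
|---|---|---|---|
| $0$ | $0$ | $15$ | $1$ |
| $1$ | $6$ | $9$ | $6\cdot5$ |
| $2$ | $11$ | $4$ | $15\cdot4$ |
| $3$ | $15$ | $0$ | $20$ |

So the size is at most $15$, and at most $111<112$ sets attain it.

*The cone $X_2$.* The cell $11$ has no available colour. The following sets are also not admissible:
$$T_1=\{12,21,33\},\quad T_2=\{13,21,32,34,43,55\},\quad T_3=\{31,12,23,34,43,55\}.$$
In $T_1$, the cells $12$ and $21$ must receive $\mathsf c_2$ and $\mathsf r_2$, which leaves no colour for $33$. In $T_2$, the first five cells are forced in turn to receive $\mathsf c_2,\mathsf r_2,\mathsf c_2,\mathsf c_4,\mathsf r_4$, which leaves no colour for $55$. The set $T_3$ is the transpose of $T_2$.

No cell lies in all three sets, so an admissible set has at most $22$ cells. Exactly $14$ pairs of cells meet all three sets. Of these, $6+6-1$ contain $12$ or $21$, and three consist of $33$ and one of $34,43,55$. So at most $14<15$ admissible sets have size $22$. ∎

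### 6.3. Proof of Theorem B

Fix $r\ge1$ as in Lemma 4. Four points $a<b<c<d$ have three perfect matchings: *separated* $ab|cd$, *crossing* $ac|bd$, and *nested* $ad|bc$.

By Ramsey's theorem, for $n\ge n_0$ there is a set $H\subseteq I$ of size $2r+5$ such that the order ranks these three types in the same way on every four-element subset of $H$. The number $n_0$ does not depend on the order. All matchings below have support in $H$.

Assume (V1). Then every matching essential for $\sum\lambda_c$ is a disjoint union of matchings essential for the $\lambda_c$.

By Lemma 3, a matching essential for $\sigma$ is the least one with its support. Any two of its edges therefore form the least of the three types, since otherwise rematching their four ends would give a smaller matching.

**Case 1: separated is least.** Take six points of $H$. Let $Z_{ij}=1$ if one of $i,j$ is among the first three points and the other is among the last three, and let $Z_{ij}=0$ otherwise. This matrix has rank two, so it lies in $\mathcal Y(2\sigma)$. Some perfect matching $\pi$ of the six points has $Z_\pi\ne0$.

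Every perfect matching of these points that is essential for $2\sigma$ contains two separated edges. One of them lies within a half, so its monomial vanishes at $Z$. This contradicts Lemma 3.

**Case 2: crossing is least.** Every monomial of degree $r$ on $X_1$ is the image of a matching of some set $K\subset H$ under a weakly increasing map $\phi:K\to\{1,\dots,6\}$. For $x\in X_1$, the matrix $(x_{\phi(i)\phi(j)})$, extended by zero, has rank at most three. So it lies in $\mathcal Y(3\sigma)$.

By Lemma 3, our monomial is a linear combination, on $X_1$, of images of matchings essential for $3\sigma$. Each such matching is a union of three families of pairwise crossing edges. The images of two crossing edges cross or share a vertex. So these images are admissible, contradicting Lemma 4.

**Case 3: nested is least.** Take $a<b<c<d<e$ in $H$. Adding the inequalities $ad|bc<ab|cd$ and $be|cd<bc|de$, and cancelling, gives $ad|be<ab|de$. Thus
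$$\text{nested}<\text{crossing}<\text{separated}.\tag{13}$$

Let $A,B\subset H$ with $\max A<\min B$. Call a matching *bipartite* if all its edges join $A$ to $B$. A *nest* is a possibly empty set of pairwise nested edges.

*Step 1. On $\mathcal Y(\varpi_k)$, every bipartite $Z_\pi$ is a linear combination of essential bipartite ones. If $k<\min B$, an essential bipartite matching is a nest with left ends $\le k$. If $k\ge\max A$, it is a union of two nests, one of which has right ends $\le k$.*

For disjoint $C,D\subset H$ of equal size, let $\pi(C,D)$ be the order-reversing matching of $C$ with $D$. If $c<c'$ lie in $C$ and $d<d'$ lie in $D$, then
$$cd'|c'd<cd|c'd'.$$
Indeed, by symmetry assume $c<d$. The three possible orderings of the points give nested versus crossing, nested versus separated, and crossing versus separated, so (13) applies.

Hence $\pi(C,D)$ is the least matching of $C$ with $D$. If all elements of $C$ are $\le k$, then by (11) it is the least matching whose polynomial contains $u_Cv_D$. It is therefore essential for $\varpi_k$.

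If $k<\min B$, a bipartite $Z_\pi$ is either zero or equal to $u_Cv_D=Z_{\pi(C,D)}$, where $C$ and $D$ are its sets of left and right ends.

If $k\ge\max A$, the $A\times B$ block $(u_av_b+v_au_b)$ has rank at most two, and its columns $b>k$ have rank at most one. By (13), the pairwise crossing term of any minor is its greatest term. The vanishing minors therefore reduce every bipartite $Z_\pi$ to matchings with no three pairwise crossing edges, and with no two crossing edges whose right ends both exceed $k$.

Partially order the edges of such a matching by $ab\prec a'b'$ if $a<a'$ and $b<b'$. The maximal edges form a nest $\pi''$. The other edges form a nest $\pi'$ with right ends $\le k$. The matching equals $\pi(C,D)$, where $C$ consists of the left ends of $\pi''$ and the right ends of $\pi'$. So it is essential.

In both cases we have spanned all bipartite $Z_\pi$ by essential matchings of the stated form. By linear independence, there are no other essential bipartite matchings.

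*Step 2. For $\lambda=\sum_c\varpi_{k_c}$, every bipartite $Z_\pi$ on $\mathcal Y(\lambda)$ is a linear combination of essential bipartite ones.*

Expand $Z_\pi$ in the essential basis, and suppose that a non-bipartite matching occurs. Let $\rho$ be the greatest one. By (V1), $\rho=\bigsqcup\rho_c$, where $\rho_c$ is essential for $\varpi_{k_c}$. Let $K_c$ be the support of $\rho_c$.

Define a linear functional $\Phi$ as follows. Substitute $Z=\sum Z^c$, take the component with supports $(K_c)$, and extract the coefficient of $\prod Z^c_{\rho_c}$ in the product of the essential bases.

Then $\Phi(Z_\rho)=1$. If $\Phi(Z_\tau)\ne0$, then $\tau$ splits into matchings $\tau_c\ge\rho_c$ of the sets $K_c$, so $\tau\ge\rho$. Some $\rho_c$ is not bipartite, so Step 1 shows that $\Phi$ kills every bipartite $Z_\tau$. Applying $\Phi$ to the expansion of $Z_\pi$, we find that the coefficient of $Z_\rho$ is zero, a contradiction.

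*Step 3. Reduction to $X_2$.*

Arrange the elements of $H$ in increasing order as
$$h<A_0<a_1<a_2<B_0<b_1<b_2,\qquad |A_0|=|B_0|=r.$$
Put $A=A_0\cup\{a_1,a_2\}$ and $B=B_0\cup\{b_1,b_2\}$.

Any given monomial of degree $r$ on $X_2$ is the image of a matching $\pi$ of $A_0$ with $B_0$ under weakly decreasing maps $\phi:A_0\to\{1,\dots,5\}$ and $\phi:B_0\to\{1,\dots,5\}$. For $s=2,4$, put
$$k_s=\max\big(\{h\}\cup\{a\in A_0:\phi(a)\ge s\}\big),\qquad k_s'=\max\big(\{a_2\}\cup\{b\in B_0:\phi(b)\ge s\}\big).$$
Let $\lambda=\varpi_{k_2}+\varpi_{k_4}+\varpi_{k_2'}+\varpi_{k_4'}$.

A matrix $x$ of the form (12) is a sum of four matrices of rank at most one. They are supported, respectively, in rows $\ge2$, rows $\ge4$, columns $\ge2$ and columns $\ge4$. It follows that $\mathcal Y(\lambda)$ contains a matrix whose $A\times B$ block is
$$\begin{pmatrix}(x_{\phi(a)\phi(b)})&0\\0&I_2\end{pmatrix}.$$
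Indeed, the sets $\mathcal Y(\varpi_{k_s})$ supply the two row-restricted summands. In $\mathcal Y(\varpi_{k'_s})$, the term $v_au_b$ supplies a column-restricted summand, and the independent term $u_av_b$ supplies one diagonal entry of $I_2$.

Apply Step 2 to $\pi\cup\{a_1b_1,a_2b_2\}$ and evaluate at these matrices. Our monomial becomes a linear combination, on $X_2$, of images of matchings $\tau$ for which $\tau\cup\{a_1b_1,a_2b_2\}$ is bipartite and essential for $\lambda$.

By (V1) and Step 1, such a matching is a union of six nests. Four of them are restricted: two have left ends at most $k_2$ and $k_4$, and two have right ends at most $k_2'$ and $k_4'$.

Neither $a_1b_1$ nor $a_2b_2$ can lie in a restricted nest. Each of them crosses every other edge, so they use up the two remaining nests. Thus the four restricted nests cover $\tau$.

Colouring these nests $\mathsf r_2,\mathsf r_4,\mathsf c_2,\mathsf c_4$ shows that the image of $\tau$ is admissible. This contradicts Lemma 4.

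All three cases are impossible, so (V1) fails. ∎
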